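\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zgeq}{\Z_{\geq 0}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\LOP}{\textsf{LOP}}
\newcommand{\sat}{\textsc{Sat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{The Approximability of Stackelberg Pricing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a Stackelberg pricing game, a leader sets prices for $m$ items, and a follower then buys an optimal solution of some combinatorial problem.
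Grüne, Henke, Rotenberg, and Wulf proved that maximizing the leader's revenue is $\Sigma^p_2$-complete for over 50 $\NP$-complete underlying problems. They asked whether underlying problems in $\PTIME$ also admit a unified treatment.

We strengthen their theorem to an exact approximation threshold.
For every problem that it covers, it is $\Sigma^p_2$-hard to approximate the revenue within $(1-\eps)\ln m$, whereas an $\NP$ oracle suffices for the factor $H_m \leq \ln m+1$.
We also prove a meta-theorem for problems in $\PTIME$.
For every problem that can express paths in acyclic digraphs, such as shortest path, matching, or matroid intersection, pricing with non-negative prices is $\NP$-hard to approximate within $(\frac12-\eps)\log_2 m$.
For the shortest path game, this raises the lower bound from $2-o(1)$ to a logarithm, and it matches the algorithm of Roch, Savard, and Marcotte including the leading constant.
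\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{Stackelberg pricing game} is played on a set of items, $m$ of which belong to a leader.
The leader announces a price for each of these.
A follower then selects a feasible set of items that is optimal for them, and pays for the leader's items in it.
The leader wants to maximize this payment.

The model goes back to the toll setting problem of Labbé, Marcotte, and Savard \cite{LMS}, in which the follower buys a shortest path.
For this problem, Roch, Savard, and Marcotte \cite{RSM} gave a $(\frac12\log_2 m+1)$-approximation, Joret \cite{Joret} proved APX-hardness, and Briest, Chalermsook, Khanna, Laekhanukit, and Nanongkai \cite{BCKLN} ruled out the factor $2-o(1)$.
To our knowledge, the gap between $2$ and $O(\log m)$ has been open since then.
Other underlying problems that have been studied include spanning tree \cite{Cardinal}, knapsack \cite{PNPS}, and independent set \cite{BSS}.
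For an arbitrary underlying problem, the best uniform price earns a $1/H_m$ fraction of the optimum, where $H_m=1+\frac12+\dots+\frac1m$. This was shown by Briest, Hoefer, and Krysta \cite{BHK} and by Balcan, Blum, and Mansour \cite{BBM}; see also \cite{BKS}.

\paragraph{Example.}
The standard example behind this logarithm is a follower who values any $k$ of the leader's items at $H_k$.
If the follower buys $k$ items, then none of them costs more than $1/k$, since otherwise the follower would drop it.
So the leader earns at most $1$, although the whole set is worth $H_m$.
If the follower could only buy everything or nothing, the leader would earn $H_m$.
Such examples limit what can be proved by comparing the revenue with the total value, but they say nothing about computational hardness.
Our reductions produce games in which it is hard to tell whether the leader can prevent the follower from dropping items.

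\paragraph{The polynomial hierarchy.}
When the underlying problem is $\NP$-hard, pricing is naturally a problem in $\Sigma^p_2$.
Böhnlein, Schaudt, and Schauer \cite{BSS} proved $\Sigma^p_2$-completeness for a specially constructed problem.
Grüne, Henke, Rotenberg, and Wulf \cite{GHRW} proved it for all \emph{$\LOP$-complete} problems in the framework of Grüne and Wulf \cite{GW}. This class includes knapsack, independent set, vertex cover, set cover, Steiner tree, and TSP.
The framework has since been developed further \cite{GJOW,GOW}, and Sugishita and Carvalho \cite{SC} treat pricing for integer programs.
These results concern the exact optimum.
They leave open whether an algorithm that may call a \sat{} or integer programming solver can get close to it.
In addition, the conclusion of \cite{GHRW} asks for a unified $\NP$-completeness result for underlying problems in $\PTIME$.

\paragraph{Our contribution.}
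Our main theorem (Theorem~\ref{thm:main}) states that, for every $\LOP$-complete problem and every restriction on the prices considered in \cite{GHRW}, pricing is \emph{$\Sigma^p_2$-hard to approximate within $(1-\eps)\ln m$}.
This is optimal unless $\Sigma^p_2=\Delta^p_2$, because the factor $H_m$ can be reached with an $\NP$ oracle.
The oracle is necessary, as reaching any finite factor is $\Delta^p_2$-hard.

We then consider underlying problems in $\PTIME$.
We prove that the shortest path game is \emph{$\NP$-hard to approximate within $(\frac12-\eps)\log_2 m$} (Theorem~\ref{thm:path}), so the algorithm of \cite{RSM} is asymptotically optimal.
The reduction starts from \sat{} and does not use the PCP theorem.
It extends to all problems that can express paths (Theorem~\ref{thm:meta-P}), which answers the question of \cite{GHRW} for this class.
In summary, we have the following bounds. The upper bounds are essentially known.

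\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Underlying problem & Lower bound & Upper bound\\
\hline
any $\LOP$-complete problem & $(1-\eps)\ln m$ ($\Sigma^p_2$-hard) & $H_m$ ($\NP$ oracle)\\
shortest path (prices $\geq 0$) & $(\frac12-\eps)\log_2 m$ ($\NP$-hard) & $\frac12\log_2 m+1$\\
matching, matroid intersection & $(\frac12-\eps)\log_2 m$ ($\NP$-hard) & $H_m$\\
\hline
\end{tabular}
\end{center}

\paragraph{Outline.}
Sections~\ref{sec:preliminaries} and~\ref{sec:framework} fix notation and recall the framework.
Section~\ref{sec:definition} defines the pricing problem and proves the general upper bound.
We establish the lower bounds for \sat{} in Section~\ref{sec:SAT} and transfer them to all $\LOP$-complete problems in Section~\ref{sec:main}.
Sections~\ref{sec:path} and~\ref{sec:P} take the same two steps for shortest paths and problems in $\PTIME$.

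\section{Preliminaries}
\label{sec:preliminaries}

We write $[n]=\set{1,\dots,n}$ and $\log=\log_2$, and we extend real functions on a finite set additively to its subsets.
The class $\Delta^p_2=\PTIME^{\NP}$ lies between $\NP$ and $\Sigma^p_2$.
We use two complete problems.
\begin{itemize}
\item Given a Boolean formula $\varphi(A,B)$, it is $\Sigma^p_2$-complete to decide whether $\exists A\,\forall B\,\varphi(A,B)$ holds \cite{Stockmeyer}.
\item Given a Boolean formula $\varphi(x_1,\dots,x_n)$, it is $\Delta^p_2$-complete to decide whether it has a satisfying assignment and the lexicographically largest one sets $x_n=1$ \cite{Krentel}.
\end{itemize}
For a CNF formula $\psi$, let $\sol(\psi)$ be the family of the sets of true literals of its satisfying assignments.
By the usual introduction of auxiliary variables, a Boolean circuit can be converted in polynomial time into a CNF formula whose satisfying assignments project exactly onto the accepted inputs.

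\section{SSP Framework}
\label{sec:framework}

We recall the notions that we need from \cite{GW,GHRW}, treating maximization and minimization together.

A \emph{linear optimization problem} (LOP problem) $\Pi$ has a direction $\sigma$, which is $1$ for maximization and $-1$ for minimization.
An instance $I$ specifies a universe $\U(I)$ of polynomial size, a family $\F(I)\subseteq 2^{\U(I)}$ of feasible sets that can be recognized in polynomial time, weights $w\colon\U(I)\to\Zgeq$, and a threshold~$t$.
Its solutions are $\sol(I)=\set{Y\in\F(I):\sigma w(Y)\geq\sigma t}$.
We write $\Best(I)$ for the family of feasible sets that maximize $\sigma w$.
Feasibility problems such as \sat{} are the special case $\sigma=1$, $w=0$, $t=0$.

\begin{definition}[$\LOP$-completeness, after \cite{GHRW}]
An LOP problem is \emph{$\LOP$-complete} if, from any CNF formula $\psi$, one can compute in polynomial time an instance $I$ and an injective map $f$ from the literals to $\U(I)$ such that
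$\set{f^{-1}(Y):Y\in\sol(I)}=\sol(\psi)$
and no $Y\in\F(I)$ has $\sigma w(Y)>\sigma t$.
\end{definition}

For feasibility problems the last condition always holds, and the definition gives the \textsf{SSP-NP}-complete problems.
The next definition allows us to start from other families than $\sol(\psi)$.

\begin{definition}
A nonempty family $\F\subseteq 2^{\U}$ \emph{embeds} into an instance $I$ via an injective map $f\colon\U\to\U(I)$ if
$\set{f^{-1}(Y):Y\in\Best(I)}=\F$.
A problem $\Pi$ \emph{expresses} a class of families if such $I$ and $f$ can be computed in polynomial time from the description of any nonempty family in the class.
\end{definition}

If $\psi$ is satisfiable, the instance in the first definition has $\sol(I)=\Best(I)$.
Hence every $\LOP$-complete problem expresses the families $\sol(\psi)$.
We use no other property of these problems.

\section{Problem Definition}
\label{sec:definition}

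A \emph{game} $\G=(\U,\F,\U_L,v)$ consists of a family $\F\subseteq 2^{\U}$, a set $\U_L\subseteq\U$ of $m\geq1$ leader's items, and values $v\colon\U\to\Z$.
To keep the revenue bounded, we require that some set in $\F$ is \emph{leader-free}, that is, disjoint from $\U_L$.
Prices $d\colon\U_L\to\R$ are extended by zero to $\U$.
A set $X\in\F$ is \emph{optimal} for $d$ if it maximizes $v(X)-d(X)$.
The follower's \emph{response} is an optimal set with the largest payment $d(X)$, and $\rev_{\G}(d)$ denotes this payment.

An instance of \textsc{Pricing-$\Pi$} is a game with $\U=\U(I)$, $\F=\F(I)$, and $v=\sigma p$, where $I$ is an instance of $\Pi$ and $p\colon\U(I)\to\Zgeq$ gives the follower's profits or costs.
A \emph{price domain} bounds every $d(e)$ from below by $-\infty$, $-p(e)$, or $0$, and from above by $p(e)$ or $\infty$.
This includes all variants in \cite{GHRW}.
Prices within the bounds are \emph{admissible}, and $\OPT$ is their maximum revenue.
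The maximum exists, because the admissible prices that make a given $X$ optimal form a polyhedron on which $d(X)$ is bounded from above.
The decision problem asks whether $\OPT\geq T$ for a given $T$.
We call $\Pi$ \emph{tractable} (for the given domain) if an optimal set can be found in polynomial time for all admissible rational prices.

We say that pricing is \emph{$\mathcal C$-hard to approximate within $\rho(m)$} if it is $\mathcal C$-hard to distinguish $\OPT\geq T$ from $\OPT<T/\rho(m)$, given a game and $T>0$.

The following is the single-price bound of \cite{BBM,BHK}.
We give a proof because we need it for every price domain.

\begin{theorem}
\label{thm:upper}
For every LOP problem and every price domain, admissible prices with revenue at least $\OPT/H_m$ can be computed in polynomial time with an $\NP$ oracle.
If the problem is tractable, the oracle is not needed, and the decision problem lies in $\NP$.
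\end{theorem}
\begin{proof}
Let $u(e)$ be the upper bound on the price of $e$.
For $\lambda\in[0,\infty]$, put $d_\lambda(e)=\min\set{\lambda,u(e)}$, and let $\Phi(\lambda)$ be the follower's optimal value under $d_\lambda$.
The response $X$ to any admissible $d$ satisfies $v(X)\leq\Phi(0)$ and $v(X)-d(X)\geq\Phi(\infty)$.
Hence $\OPT\leq W:=\Phi(0)-\Phi(\infty)$.
Assume $W>0$, and set $\tau=W/H_m$ and $\lambda_j=\tau/j$ for $j\in[m]$.
We claim that some $d_{\lambda_j}$ earns at least $\tau$.

Suppose not.
Then the response to $d_{\lambda_j}$ contains at most $j-1$ leader's items with $u(e)>\lambda_j$.
Evaluating this response at higher prices gives $\Phi(\lambda_1)=\Phi(\infty)$ and
\[
\Phi(\lambda_j)-\Phi(\lambda_{j-1})\leq(j-1)(\lambda_{j-1}-\lambda_j)=\tau/j\qquad(2\leq j\leq m).
\]
Let $X_0$ maximize $v$.
We have $\Phi(0)-\Phi(\lambda_m)\leq d_{\lambda_m}(X_0)\leq\tau$.
If both were equalities, $X_0$ would be optimal for $d_{\lambda_m}$ and pay $\tau$.
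So $\Phi(0)-\Phi(\lambda_m)<\tau$, and summing gives $W<\tau H_m$, a contradiction.

Note that $\Phi(\infty)=\Phi(\lambda)$ for $\lambda>\sum_e|v(e)|$.
Also, a response to rational prices $d\geq0$ is found by optimizing against $(1-\eta)d$ for a small $\eta>0$ of polynomial bit size.
Thus the algorithm only solves $m+2$ follower's problems, which an $\NP$ oracle can do by binary search.

For membership in $\NP$, guess $X$ and $d$, and check that $d$ is admissible, $X$ is optimal, and $d(X)\geq T$.
For fixed $X$, these conditions are linear inequalities in $d$, each of polynomial size.
If they have a solution, they have one of polynomial size \cite[Theorem~10.2]{Schrijver}, as already observed in \cite{GHRW}. \qed
\end{proof}

\section{Pricing-\sat{} is Hard to Approximate}
\label{sec:SAT}

We modify the example from the introduction by replacing each item with a \emph{block} that stores a truth assignment.
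As in \cite{BSS,GHRW}, the leader selects an assignment through the prices.
The follower may always buy all blocks.
To buy only some of them, the follower has to refute the assignments stored in the blocks that are bought.

Let $M\geq2$, and let $Z\subseteq\set{0,1}^n$ be a set of \emph{refuted} assignments.
The game $\G(Z,M)$ has the leader's items $e_{j,i,b}$ of value $0$, for $j\in[M]$, $i\in[n]$, and $b\in\set{0,1}$.
Its other items are $z_1,\dots,z_M$, with $v(z_k)=\lfloor M/k\rfloor$.
The feasible sets are the sets
\[
\set{e_{j,i,\alpha_j(i)}:j\in J,\ i\in[n]}\cup\set{z_1,\dots,z_{|J|}}
\]
with $J\subseteq[M]$ and $\alpha_j\in\set{0,1}^n$ such that
\[
J=[M]\qquad\text{or}\qquad\alpha_j\in Z\text{ for all }j\in J.
\]
In particular, the empty set is feasible.
We have $m=2nM$, and we put
$W=\sum_{k=1}^M\lfloor M/k\rfloor\geq M(\ln M-1)$.

\begin{lemma}
\label{lem:blocks}
If $Z\neq\set{0,1}^n$, then some prices $0\leq d\leq W+1$ earn $W$ in $\G(Z,M)$.
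If $Z=\set{0,1}^n$, then no real prices earn more than $M$.
\end{lemma}
\begin{proof}
Let $\alpha\notin Z$.
Give the price $W/(nM)$ to every item $e_{j,i,\alpha(i)}$, and the price $W+1$ to the leader's other items.
A set containing one of the latter is worse than the empty set.
In every other feasible set, all $\alpha_j$ equal $\alpha$, which forces $J=\emptyset$ or $J=[M]$.
Both choices give the follower the net value $0$, so the leader earns $W$.

Now let $Z=\set{0,1}^n$.
Suppose that the response to some real prices consists of $k\geq1$ blocks.
Removing any one block together with $z_k$ leaves a feasible set.
By optimality, the follower pays at most $\lfloor M/k\rfloor$ for each block, and thus at most $M$ in total. \qed
\end{proof}

Given $0<\eps<1$ and $n\geq2$, we choose $M=(2n)^{\lceil2/\eps\rceil}$.
Then $\ln m\leq(1+\frac\eps2)\ln M$ and $\frac\eps2\ln M>1$, so
\begin{equation}
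\label{eq:gap}
W/M\geq\ln M-1>(1-\tfrac\eps2)\ln M\geq(1-\eps)\ln m.
\end{equation}

\begin{theorem}
\label{thm:SAT}
For games on the families $\sol(\psi)$, with prices in $\R$, the following hold.
\begin{enumerate}
\item[(a)] For every $\eps>0$, pricing is $\Sigma^p_2$-hard to approximate within $(1-\eps)\ln m$.
\item[(b)] It is $\Delta^p_2$-hard to distinguish $\OPT\geq1$ from $\OPT=0$, even if $m=1$.
\end{enumerate}
In both reductions, yes-instances reach the target revenue with prices $0\leq d\leq K$, for an integer $K$ computed by the reduction.
\end{theorem}
\begin{proof}
(a) Let $\varphi(A,B)$ be given, with $|A|=n\geq2$.
Let $Z$ be the set of all $\alpha$ such that $\varphi(\alpha,\beta)=0$ for some $\beta$.
Then $\exists A\,\forall B\,\varphi(A,B)$ holds if and only if $Z\neq\set{0,1}^n$.

Consider a circuit that reads a subset of the items of $\G(Z,M)$ and $M$ assignments $\beta_1,\dots,\beta_M$ of $B$.
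It checks that the subset has the form displayed above, and that either $J=[M]$ or $\varphi(\alpha_j,\beta_j)=0$ for all $j\in J$.
This circuit has polynomial size, and we convert it into a CNF formula $\psi$.
The positive literal of the variable for an item inherits the owner and the value of that item.
All other literals have value $0$ and do not belong to the leader.
The sets in $\sol(\psi)$ project exactly onto the feasible sets of $\G(Z,M)$, so the two games have the same revenue function.
The claim follows from Lemma~\ref{lem:blocks} and \eqref{eq:gap}, with $T=W$ and $K=W+1$.

(b) Given $\varphi(x_1,\dots,x_n)$, convert $(x_0\land\varphi)\lor(\overline x_0\land\dots\land\overline x_n)$ into a CNF formula.
Give the literal $x_i$ the value $2^{n-i}$ for $0\leq i\leq n$, and all other literals the value $0$.
Let $\U_L=\set{x_n}$.
The largest value $a$ of a feasible set is odd exactly if $\varphi$ is a yes-instance of the second problem in Section~\ref{sec:preliminaries}.
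If $a$ is odd, then the price $1$ earns $1$, because sets without $x_n$ have value at most $a-1$.
If $a$ is even, then no set containing $x_n$ is optimal at a positive price. \qed
\end{proof}

The same games show that the factor $\ln m$ cannot be improved for tractable problems in general.

\begin{corollary}
\label{cor:tractable}
There is a tractable LOP problem for which pricing, with prices in $\R$ or in $\R_{\geq0}$, is $\NP$-hard to approximate within $(1-\eps)\ln m$ for every $\eps>0$.
\end{corollary}
\begin{proof}
An instance is a CNF formula together with $M$ in unary.
Its feasible sets are those of $\G(Z,M)$, where $Z$ is the set of assignments that violate some clause.
Hardness follows from Lemma~\ref{lem:blocks} and \eqref{eq:gap}.
To optimize a linear function, find the best $\alpha_j\in Z$ for each block by trying all clauses, and take the $k$ best blocks for each $k<M$.
Compare these sets with the best set that has $J=[M]$. \qed
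\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\Pi$ be an $\LOP$-complete maximization, minimization, or feasibility problem, and fix any price domain.
\begin{enumerate}
\item[(a)] For every $\eps>0$, \textsc{Pricing-$\Pi$} is $\Sigma^p_2$-hard to approximate within $(1-\eps)\ln m$.
\item[(b)] For every factor $\rho(m)\geq H_m$ that is computable in polynomial time, distinguishing $\OPT\geq T$ from $\OPT<T/\rho(m)$ is $\Delta^p_2$-complete.
\end{enumerate}
\end{theorem}

We use the scaling argument of \cite{GHRW}, which preserves both the revenue and the number of leader's items.
We state it in a form that also applies in Section~\ref{sec:P}.
A \emph{balance} of $\F\subseteq2^{\U}$ is a function $b\colon\U\to\Z_{\geq1}$ such that $b(X)$ is the same for all $X\in\F$.

\begin{lemma}
\label{lem:transfer}
Suppose that we are given a game $\G=(\U,\F,\U_L,v)$, a balance $b$ of $\F$, an integer $K\geq0$, and an embedding $f$ of $\F$ into an instance $I$ of $\Pi$.
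Then we can compute in polynomial time an instance $\G'$ of \textsc{Pricing-$\Pi$} with leader's items $f(\U_L)$ such that, identifying $\U_L$ with $f(\U_L)$, the following hold.
\begin{enumerate}
\item[(i)] All prices $0\leq d\leq K$ are admissible in $\G'$ for every price domain, and they satisfy $\rev_{\G'}(d)=\rev_{\G}(d)$.
\item[(ii)] All real prices satisfy $\rev_{\G'}(d)\leq\max\set{0,\rev_{\G}(d)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=K+\max_e|v(e)|$.
Define $q(f(e))=Q\,b(e)+\sigma v(e)\geq K$ for $e\in\U$, and let $q$ be zero outside $f(\U)$.
Put
\[
\Lambda=q(\U(I))+1,\qquad p=\Lambda w+q,\qquad v'=\sigma p,
\]
and let $\G'=(\U(I),\F(I),f(\U_L),v')$.
We have $p\geq0$ everywhere and $p\geq K$ on the leader's items, which proves the admissibility in (i).

Both $w(Y)$ and $b(f^{-1}(Y))$ are constant on $\Best(I)$.
So there is a constant $C$ with
\begin{equation}
\label{eq:shift}
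v'(Y)=C+v(f^{-1}(Y))\qquad\text{for all }Y\in\Best(I).
\end{equation}
Since $\F$ has a leader-free set, so does $\Best(I)$. Call it $Y_0$.
Every $Y\in\F(I)\setminus\Best(I)$ has $\sigma w(Y)\leq\sigma w(Y_0)-1$, and therefore
\[
v'(Y_0)-v'(Y)\geq\Lambda-q(\U(I))>0.
\]
It follows that every optimal set $Y$ of $\G'$ with $d(Y)\geq0$ lies in $\Best(I)$.

If $d\geq0$, this applies to all optimal sets of $\G'$.
By \eqref{eq:shift}, they project exactly onto the optimal sets of $\G$, with the same payments. This proves (i).
If $d$ is arbitrary and the response $Y$ in $\G'$ has $d(Y)>0$, then $Y\in\Best(I)$.
By \eqref{eq:shift}, the set $f^{-1}(Y)$ is optimal in $\G$, which proves (ii). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The family $\sol(\psi)$ has the balance $b=1$, and $\Pi$ expresses it.
Apply Lemma~\ref{lem:transfer} to the games of Theorem~\ref{thm:SAT}.
By (i), yes-instances keep their revenue in every price domain.
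By (ii), the upper bounds for no-instances remain valid.
Since $m$ is unchanged, both hardness claims follow.
For membership in (b), run the algorithm of Theorem~\ref{thm:upper} and accept if its revenue is at least $T/\rho(m)$. \qed
\end{proof}

\section{Shortest Path Pricing}
\label{sec:path}

In the shortest path game, the items are the arcs of a digraph, the feasible sets are the $s$-$t$ paths, and $-v\geq0$ gives the fixed costs.
The \emph{length} of an arc is its cost plus its price.
Throughout this section prices are non-negative, as in \cite{RSM}.
There it is shown that the factor $\frac12\log m+1$ can be achieved in polynomial time.

\begin{theorem}
\label{thm:path}
For every $\eps>0$, the shortest path game is $\NP$-hard to approximate within $(\frac12-\eps)\log m$.
This holds even if the digraph is acyclic, the costs are polynomially bounded, and the leader's arcs have cost zero.
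\end{theorem}

We first explain the idea.
Place toll stations at the points $1,\dots,M-1$ of a line, with $s$ at $0$ and $t$ at $M$, and let a direct trip over a distance $x$ cost $x\log x$.
Visiting all stations is cheaper than going straight to $t$ by $M\log M$.
However, skipping a station whose neighbors on the path are at distances $y$ and $y'$ adds at most $y+y'$ to the cost.
So the leader earns at most $2M$ on any path.
This is the same ratio as in the examples of \cite{RSM} for the gap of their relaxation.

We want the leader to be able to disable the shortcuts exactly if a given formula is satisfiable.
As in \cite{RSM,Joret,BCKLN}, shortcuts therefore join arcs that represent contradictory literals.
The difficulty, which stopped \cite{BCKLN} at the factor $2$, is that the leader can make the follower's path use these shortcuts itself.
Such a path passes through only a part of the encoding of the formula and need not reveal a contradiction.
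Our solution is to give every station one copy of the encoding for each shortcut length, with the copies for longer shortcuts closer to the center.
A path that takes a shortcut then still passes completely through the copies for all longer ones.

\paragraph{Costs.}
Let $L\geq4$ be an integer and $M=2^L$.
For real $x\geq1$, let $g$ be the piecewise linear interpolation of $x\log x$ at the powers of two, that is,
\[
g(x)=(h+2)x-2^{h+1}\qquad\text{for }2^h\leq x\leq2^{h+1},\ h\in\Zgeq.
\]
This function is increasing, convex, and integral on integers.
It satisfies $g(1)=0$, $g(M)=LM$, $g(x)\geq x\log x$, and $g(2x)=2g(x)+2x$.
We set
\[
\gamma(x)=L^2x+g(x).
\]
To keep the number of copies small, we use only the lengths $x_0<x_1<\dots<x_R$, where
\[
x_0=1,\qquad x_{r+1}=\lfloor(1+L^{-3})x_r\rfloor+1,
\]
and $R$ is the first index with $x_R\geq2M$.
Since $x_{r+1}>(1+L^{-3})x_r$, we have $R=O(L^4)$.

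\begin{lemma}
\label{lem:merge}
Let $y,y'$ be positive integers with $y+y'\leq2M$, and let $r$ be the least index with $x_r\geq y+y'$.
Then $\gamma(x_r)\leq\gamma(y)+\gamma(y')+(1+\frac2L)(y+y')$.
\end{lemma}
\begin{proof}
Let $z=y+y'$.
By convexity, $g(z)=2g(z/2)+z\leq g(y)+g(y')+z$, so $\gamma(z)\leq\gamma(y)+\gamma(y')+z$.
Since $r\geq1$ and $x_{r-1}+1\leq z$, we have $x_r\leq(1+L^{-3})z\leq4M$.
The slope of $\gamma$ on $[1,4M]$ is at most $L^2+L+3\leq2L^2$.
Hence $\gamma(x_r)-\gamma(z)\leq2z/L$. \qed
\end{proof}

\paragraph{The digraph.}
Let $\psi$ be a CNF formula with $n$ variables, nonempty clauses $C_1,\dots,C_c$, and $N\geq n$ literal occurrences.
We use two gadgets.
\begin{itemize}
\item An \emph{exit zone} has vertices $a_0,\dots,a_n$.
For each of the two literals of the $i$-th variable, it has a vertex called a \emph{port}, a leader's arc from $a_{i-1}$ to the port, and a fixed arc from the port to $a_i$.
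\item An \emph{entry zone} has vertices $b_0,\dots,b_c$.
For each literal of $C_i$, it has a port, a fixed arc from $b_{i-1}$ to the port, and a leader's arc from the port to $b_i$.
\end{itemize}
For $j\in[M-1]$, \emph{station} $j$ is the series composition
\[
\In_{j,1},\ \In_{j,2},\ \dots,\ \In_{j,R},\quad e_j,\quad\Out_{j,R},\ \dots,\ \Out_{j,2},\ \Out_{j,1}
\]
of $R$ entry zones, a single leader's arc $e_j$, and $R$ exit zones.
That is, the last vertex of each part is identified with the first vertex of the next.
All arcs inside stations have cost $0$.
We regard $s$ as station $0$ and $t$ as station $M$.

The remaining arcs are fixed arcs called \emph{links}.
Each link has a \emph{span} $y$ and costs $\gamma(y)$.
There are three kinds.
\begin{itemize}
\item A \emph{step} joins the last vertex of station $j$ to the first vertex of station $j+1$, for $j\in[M-2]$. It has \emph{rank} $0$ and span $x_0=1$.
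\item For $r\in[R]$ and $1\leq i<j\leq M-1$ with $j-i\leq x_r$, there is a \emph{jump} from the port of each literal $\ell$ in $\Out_{i,r}$ to every port of $\overline\ell$ in $\In_{j,r}$. It has rank $r$ and span $x_r$.
\item For $j\in[M-1]$, there are \emph{terminal links} from $s$ to the tail of $e_j$, with span $j$, and from the head of $e_j$ to $t$, with span $M-j$. One more terminal link joins $s$ to $t$ and has span $M$.
\end{itemize}
The resulting digraph $D$ is acyclic, and its size and costs are polynomial in $M$ and $N$.
The leader owns $m\leq4MRN$ arcs.
A link from station $i$ to station $j$ has span at least $j-i$.
Links enter station $j$ only before $e_j$ and leave it only after $e_j$, so every $s$-$t$ path that visits this station uses $e_j$.

\begin{lemma}
\label{lem:path-yes}
If $\psi$ is satisfiable, then some prices $0\leq d\leq\gamma(M)+1$ earn at least $(L-3)M$.
\end{lemma}
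\begin{proof}
Fix a satisfying assignment.
In every zone, give the leader's arcs of true literals the price $0$, and \emph{close} those of false literals by giving them the price $\gamma(M)+1$.
Set $d(e_j)=\lfloor\log\min\set{j,M-j}\rfloor$.
The sum of the latter prices is
\[
S=2\sum_{h=0}^{L-2}h2^h+(L-1)=(L-3)M+L+3\leq LM.
\]

A path with a closed arc is longer than the link from $s$ to $t$.
Every path with a jump has a closed arc, since the only arc entering the tail of the jump and the only arc leaving its head belong to complementary literals.
So we only have to consider the link from $s$ to $t$, whose length is $L^2M+LM$, and the paths that go from $s$ to some $e_a$, continue by steps to some $e_b$ with $b\geq a$, and then go to $t$.
Without closed arcs, such a path has length
\[
L^2M+g(a)+\sum_{j=a}^bd(e_j)+g(M-b).
\]
We have $\sum_{j<a}d(e_j)\leq a\log a\leq g(a)$, and symmetrically $\sum_{j>b}d(e_j)\leq g(M-b)$.
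Thus all candidates have length at least $L^2M+S$.
Since every clause has a true literal, there is a path without closed arcs that has $a=1$ and $b=M-1$.
It has length exactly $L^2M+S$, and it pays $S$. \qed
\end{proof}

\begin{lemma}
\label{lem:path-no}
If $\psi$ is unsatisfiable, then no prices $d\geq0$ earn more than\linebreak $2(1+\frac1L)(1+\frac2L)M$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest $s$-$t$ path under $d$.
Let $0=j_0<j_1<\dots<j_{k+1}=M$ be the stations that it visits, and let $y_q$ be the span of its link from station $j_q$ to station $j_{q+1}$.
Since $P$ is not longer than the link from $s$ to $t$, we have $L^2\sum_qy_q\leq\gamma(M)$, that is,
\begin{equation}
\label{eq:spans}
\sum_{q=0}^ky_q\leq\Bigl(1+\frac1L\Bigr)M\leq2M.
\end{equation}

Fix $q\in[k]$, and let $r$ be the least index with $x_r\geq y_{q-1}+y_q$.
It exists by \eqref{eq:spans}, and $j_{q+1}-j_{q-1}\leq x_r$.
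We claim that \emph{some link of cost at most $\gamma(x_r)$ joins a vertex of $P$ in station $j_{q-1}$ to a vertex of $P$ in station $j_{q+1}$.}

If $q=1$ or $q=k$, the terminal link between these two stations has this property, because its endpoints lie on $P$ and its span is $j_{q+1}-j_{q-1}$.

Now let $1<q<k$.
The links by which $P$ enters and leaves station $j_q$ are steps or jumps.
Their spans are smaller than $x_r$, so their ranks are smaller than $r$.
In station $j_{q-1}$, the path uses $e_{j_{q-1}}$ and then leaves either from the last vertex or from a zone of index less than $r$.
By the order of the zones, it passes through all of $\Out_{j_{q-1},r}$.
Symmetrically, it passes through all of $\In_{j_{q+1},r}$.
The ports that $P$ visits in $\Out_{j_{q-1},r}$ define a truth assignment, and this assignment violates some clause $C$.
In $\In_{j_{q+1},r}$, the path visits the port of some literal $\ell\in C$.
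As $\ell$ is false, $P$ visits the port of $\overline\ell$ in $\Out_{j_{q-1},r}$.
These two ports are joined by a jump of rank $r$, which proves the claim.

Let $\pi_q$ be the payment that $P$ makes inside station $j_q$.
The subpath of $P$ between the endpoints of the link from the claim contains all arcs of $P$ in station $j_q$, as well as the two links of spans $y_{q-1}$ and $y_q$.
All lengths are non-negative and $P$ is a shortest path, so
\[
\gamma(y_{q-1})+\pi_q+\gamma(y_q)\leq\gamma(x_r).
\]
Lemma~\ref{lem:merge} gives $\pi_q\leq(1+\frac2L)(y_{q-1}+y_q)$.
The lemma follows by summing over $q\in[k]$ and applying \eqref{eq:spans}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:path}]
We may assume that $\eps<\frac12$ and, by padding, that $N$ is large.
Choose $L=\lceil\frac2\eps\log N\rceil$, so that $D$ has polynomial size and polynomially bounded costs.
The ratio between the bounds in Lemmas~\ref{lem:path-yes} and~\ref{lem:path-no} is at least $\frac12(L-3)(1-\frac3L)>\frac L2-3$.
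Moreover, $\log m\leq L+\log N+O(\log L)\leq(1+\eps)L$.
Hence $(\frac12-\eps)\log m\leq\frac{1-\eps}2L<\frac L2-3$. \qed
\end{proof}

\section{Underlying Problems in P}
\label{sec:P}

Paths and matchings now take over the role of \sat{}.

\begin{theorem}
\label{thm:meta-P}
Let $\Pi$ be an LOP problem, and assume one of the following.
\begin{enumerate}
\item[(a)] $\Pi$ expresses the families of $s$-$t$ paths of acyclic digraphs, and the price domain has the lower bound $0$.
\item[(b)] $\Pi$ expresses the families of perfect matchings of bipartite graphs, and the price domain is arbitrary.
\end{enumerate}
Then \textsc{Pricing-$\Pi$} is $\NP$-hard to approximate within $(\frac12-\eps)\log m$ for every $\eps>0$.
If $\Pi$ is also tractable, then \textsc{Pricing-$\Pi$} is $\NP$-complete and can be approximated within $H_m$ in polynomial time.
\end{theorem}
\begin{proof}
The last sentence follows from the hardness and Theorem~\ref{thm:upper}.
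For the hardness, let $\G$ be the game on the digraph $D$ of Section~\ref{sec:path}, and let $K=\gamma(M)+1$.

(a) Number the vertices of $D$ in a topological order $\nu$.
Then $b(x,y)=\nu(y)-\nu(x)$ is a balance of the family of $s$-$t$ paths.
Lemma~\ref{lem:transfer} carries the bounds of Lemmas~\ref{lem:path-yes} and~\ref{lem:path-no} over to \textsc{Pricing-$\Pi$}.

(b) We make negative prices useless by allowing the follower to collect them without using the arc.
Subdivide every leader's arc into three arcs of cost $0$, of which only the middle one, $e=(x_e,y_e)$, belongs to the leader.
Add a fixed arc $(y_e,x_e)$ of cost $0$.
The arc $e$ is the only one leaving $x_e$ and the only one entering $y_e$.
So the new arc lies on no $s$-$t$ path and on no cycle other than its $2$-cycle with $e$.
As $D$ is acyclic, these $2$-cycles are the only cycles.

Form a bipartite graph with a vertex $x^{\rm out}$ for every $x\neq t$ and a vertex $x^{\rm in}$ for every $x\neq s$.
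Each arc $(x,y)$ gives an edge $x^{\rm out}y^{\rm in}$ with the same owner and cost.
Each $x\notin\set{s,t}$ gives a fixed edge $x^{\rm out}x^{\rm in}$ of cost $0$.
The perfect matchings correspond to the vertex-disjoint unions of an $s$-$t$ path and cycles.
Equivalently, they correspond to a path $P$ of $D$ together with an arbitrary set of leader's arcs outside $P$.
Let $\G^*$ be the game on these matchings.

Write $d=d^+-d^-$ with $d^+=\max\set{d,0}$.
A cheapest matching with path $P$ contains all arcs of negative price, and no arc of positive price outside $P$.
Its payment is therefore $d^+(P)-d^-(\U_L)$, and its fixed cost is that of $P$.
Consequently,
\[
\rev_{\G^*}(d)=\rev_{\G}(d^+)-d^-(\U_L).
\]
So Lemma~\ref{lem:path-yes} holds for $\G^*$, and Lemma~\ref{lem:path-no} holds for $\G^*$ with arbitrary real prices.
Perfect matchings have the balance $b=1$, and Lemma~\ref{lem:transfer} completes the proof. \qed
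\end{proof}

\paragraph{Example.}
Directed shortest path satisfies (a) with $w=0$.
Undirected shortest path satisfies (a) with the weights $w=b$ from the proof, since an $s$-$t$ path has the minimum weight $\nu(t)-\nu(s)$ exactly if it follows the directions of the arcs.
The assignment problem satisfies (b) with $w=0$.
Maximum-weight matching and minimum-weight edge cover satisfy (b) with $w=1$, already in bipartite graphs.
So do their generalizations, such as matroid intersection and independent set in perfect graphs (via line graphs of bipartite graphs).
All of these problems are tractable for the respective price domains.
Unless $\PTIME=\NP$, the best approximation ratio achievable in polynomial time is therefore $\Theta(\log m)$ for each of them.

\section{Conclusion}
\label{sec:conclusion}

For every $\LOP$-complete problem, the complexity of approximating the leader's revenue drops from $\Sigma^p_2$ to $\Delta^p_2$ at the factor $(1+o(1))\ln m$.
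For the shortest path game, it drops from $\NP$-hard to polynomial at the factor $(\frac12+o(1))\log m$.

Three questions are not settled here.
For matching, our bounds leave the leading constant between $1/(2\ln2)\approx0.72$ and $1$, measured against $\ln m$. Corollary~\ref{cor:tractable} attains the constant $1$ only for a specially constructed problem.
For shortest paths, our lower bound relies on non-negative prices.
Finally, Theorem~\ref{thm:meta-P} does not cover the spanning tree game \cite{Cardinal}, and we do not know whether that game has a constant-factor approximation.

\end{document}
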